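\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{mdframed}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\threesum}{\textsf{3SUM}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Preprocessed 3SUM in Subquadratic Space:\\ One Sum per Residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In preprocessed \threesum{} with unknown $C$, two sets $A,B$ of $n$ integers are given in advance, and a query is a \threesum{} instance made of subsets $A'\subseteq A$, $B'\subseteq B$ and a new set $C'$. Kirkpatrick, Kuszmaul, Mathialagan and Vassilevska Williams obtained $\Ot(n^2)$ preprocessing time, $\Ot(n^{2-2\eps/3})$ space and $\Ot(n^{1.5+\eps})$ query time for every $\eps\in[0,1/2]$. Carmel, Kosoburd and Krauthgamer lowered the space to $\Ot(n^{2-\eps})$. Both proofs separate heavy sums from light ones, partition $A$ at random, and run the Fiat--Naor inverter on every part.

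We give a short, self-contained proof of the first result that has none of these three steps. Modulo a random prime, the residue class of a target is likely to consist of pairs with one common sum and only a few other pairs. We store the common sum, list the other pairs with plain rainbow tables, and get the one missing count from an FFT. A small modification also gives the second result.
\end{abstract}

\section{Introduction}

Given three sets $A,B,C$ of $n$ integers, \threesum{} asks whether $a+b=c$ for some $a\in A$, $b\in B$ and $c\in C$. (Negating $C$ gives the form $a+b+c=0$.) The problem was long conjectured to need essentially quadratic time. Alman and Vassilevska Williams \cite{AV26} recently refuted this, but the known exponents remain close to $2$.

Much faster algorithms exist when the input is drawn from sets that are known beforehand. This setting, \threesum{} in \emph{preprocessed universes}, goes back to Bansal and Williams \cite{BW12}, who credit Avrim Blum. It comes in two forms.
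\begin{itemize}
\item \textbf{Known $C$.} The sets $A,B,C$ are preprocessed, and a query consists of a subset of each.
\item \textbf{Unknown $C$.} Only $A$ and $B$ are preprocessed. A query consists of $A'\subseteq A$, $B'\subseteq B$ and an arbitrary set $C'$ of $O(n)$ integers, called \emph{targets}.
\end{itemize}
We study the second form. Table~\ref{table:results} lists the relevant bounds.

\begin{table}[h!]
\centering
\begin{tabular}{|l|c|c|l|}
\hline
Reference & Query & Space & Main tools taken as given\\
\hline\hline
\cite{CL15} & $n^{1.9}$ & $n^2$ & FFT, additive combinatorics\\
\cite{CVX23} & $n^{11/6}$ & $n^2$ & FFT, additive combinatorics\\
\cite{KPS25} & $n^{1.5}$ & $n^2$ & FFT\\
\cite{KKMV26} & $n^{1.5+\eps}$ & $n^{2-2\eps/3}$ & FFT, Fiat--Naor\\
\cite{CKK26} & $n^{1.5+\eps}$ & $n^{2-\eps}$ & FFT, Fiat--Naor\\
\hline
Theorem~\ref{thm:main} & $n^{1.5+\eps}$ & $n^{2-2\eps/3}$ & FFT\\
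Theorem~\ref{thm:better} & $n^{1.5+\eps}$ & $n^{2-\eps}$ & FFT\\
\hline
\end{tabular}
\caption{Results for unknown $C$, up to polylogarithmic factors, where $\eps\in[0,1/2]$. Preprocessing takes $\Ot(n^2)$ time in every row.}
\label{table:results}
\end{table}

With quadratic space, Kasliwal, Polak and Sharma \cite{KPS25} reach query time $\Ot(n^{1.5})$ by an elementary argument. Kirkpatrick, Kuszmaul, Mathialagan and Vassilevska Williams \cite{KKMV26} were the first to make both resources truly subquadratic. Carmel, Kosoburd and Krauthgamer \cite{CKK26} then unified their query algorithm and improved the space. These two proofs add several layers to that of \cite{KPS25}, and both rest on the function inversion theorem of Fiat and Naor \cite{FN99}.

\begin{center}
\emph{Does the subquadratic-space tradeoff also have a short proof from first principles?}
\end{center}

We show that it does, by giving a new proof of the main theorem of \cite{KKMV26}.

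\begin{theorem}\label{thm:main}
Let $\eps\in[0,1/2]$. Two sets $A,B$ of $n$ integers can be preprocessed by a randomized algorithm in $\Ot(n^2)$ time and $\Ot(n^{2-2\eps/3})$ space so that the following holds with high probability. Given any $A'\subseteq A$, $B'\subseteq B$ and any set $C'$ of $O(n)$ integers, the query algorithm computes, for each $c\in C'$, the number of pairs in $A'\times B'$ with sum $c$, in total time $\Ot(n^{1.5+\eps})$. In particular, it solves \threesum{} on $A',B',C'$.
\end{theorem}

As in \cite{CKK26}, one successful preprocessing serves all queries, so they may be chosen adaptively. The space bound covers the working memory of both phases as well as the stored data.

\subsection{Technical Overview}

\paragraph{Prior work on preprocessed \threesum{}.}
For a prime $p$, one FFT counts the pairs of $A'\times B'$ whose sum is congruent to $c$ modulo $p$, for all $c$ at once. The count is too large because of \emph{false positives}, whose sum is congruent to $c$ but differs from it. If $p$ is random, a target has $\Ot(n^2/p)$ of them in expectation, and \cite{KPS25} subtract them one by one. The difficulty is to find them without storing all of $A\times B$.

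In \cite{KKMV26}, false positives are stored only for \emph{heavy} sums, those with many representations. Light sums get a second algorithm. It partitions $A$ at random to isolate their representations and inverts $(a,b)\mapsto a+b$ on each part.

The closest work to ours is \cite{CKK26}. From it we take the idea of inverting $(a,b)\mapsto(a+b)\bmod p$ instead, so that one mechanism serves all targets. There the heavy sums are first removed with the help of a sample. Many light sums can still share a residue, so the construction continues with repeated random partitions of $A$, a check on the sum of squared preimage sizes, and a Fiat--Naor structure for each part. A two-stage procedure reassembles a residue class from these structures.

\paragraph{Prior work on function inversion.}
Hellman \cite{Hel80} inverted functions by storing only the two ends of long chains of evaluations. Fiat and Naor \cite{FN99} made this rigorous, and their theorem was brought to \threesum{} in \cite{GGH20,KP19}. Oechslin's \emph{rainbow tables} \cite{Oec03} use a new hash function at each step of a chain. Naor and Sieradzki \cite{NS26} recently analyzed them with pairwise independent hashing. Dinur, Golovnev, Yan and Zhu \cite{DGYZ26} independently gave a rigorous rainbow construction that reports all preimages. We need only the easiest case, in which every preimage set is small. We prove that case in full (Lemma~\ref{lem:rainbow}) and claim no novelty for it.

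\paragraph{Our techniques.}
The new step is a definition that puts us directly in that easiest case. We classify residues and ignore the multiplicities of individual sums. Call a residue class \emph{tame} if all but at most $k$ of its pairs have the same sum. Store that sum, the \emph{leader}, and call the other pairs \emph{strays}. Three observations then give the theorem.
\begin{enumerate}
\item If a target has at most $k$ false positives, its class is tame, however many true solutions it has.
\item A tame class has at most $k$ strays by definition, so rainbow tables can list them.
\item The leader, the strays and the FFT count determine how often every sum of the class occurs in $A'\times B'$.
\end{enumerate}

\section{Preliminaries}

We write $[N]=\{0,\dots,N-1\}$ and take $\log$ to base $2$. The notation $\Ot$ hides polylogarithmic factors. ``With high probability'' means with probability at least $1-n^{-\gamma}$ for any desired constant $\gamma$. The \emph{in-degree} of a function $f$ is $\max_y|f^{-1}(y)|$.

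As in \cite{KKMV26}, we use the word RAM and assume that all input integers lie in $[-U,U]$ for some $U=n^{O(1)}$. Adding unused elements to $A$ and $B$ changes no answer, so we may assume that $n\ge 32$ is a power of two.

\subsection{Standard Facts}

The $M$th prime is $O(M\log M)$, so a sieve lists the first $M$ primes in $\Ot(M)$ time. Two polynomials of degree less than $p$ with $O(\log n)$-bit integer coefficients can be multiplied in $\Ot(p)$ time by FFT.

Let $N$ be a power of two. A uniformly random affine map over $\mathbb{F}_2$ from $O(\log N)$-bit strings to $[N]=\mathbb{F}_2^{\log N}$ is \emph{pairwise independent}: its values at any two distinct inputs are independent and uniform. It takes $\Ot(1)$ space to store and $\Ot(1)$ time to evaluate.

\subsection{Preprocessed \threesum{} Techniques}

Fix a prime $p$. The \emph{class} of a residue $r\in[p]$ is the set of pairs $(a,b)\in A\times B$ with $a+b\equiv r\pmod p$. The class of an integer $c$ is that of $c\bmod p$, and the \emph{false positives} of $c$ are the pairs in its class whose sum is not $c$. The next two lemmas are folklore; see \cite{KPS25}.

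\begin{lemma}\label{lem:fft}
Let $H[r]$ be the number of pairs of $A'\times B'$ in the class of $r$. The array $H$ can be computed in $\Ot(n+p)$ time.
\end{lemma}
\begin{proof}
$H[r]$ is the coefficient of $z^r$ in $\bigl(\sum_{a\in A'}z^{a\bmod p}\bigr)\bigl(\sum_{b\in B'}z^{b\bmod p}\bigr)$ reduced modulo $z^p-1$.
\end{proof}

\begin{lemma}\label{lem:prime}
Let $p$ be uniform among the first $M$ primes, and let $|c|\le U$. A fixed pair $(a,b)$ is a false positive of $c$ with probability at most $\log(3U)/M$.
\end{lemma}
\begin{proof}
A nonzero integer $a+b-c$ has at most $\log(3U)$ prime divisors.
\end{proof}

\subsection{Function Inversion Techniques}

\begin{lemma}[Rainbow tables; cf.\ \cite{Oec03,NS26,DGYZ26}]\label{lem:rainbow}
Let $N$ be a power of two, and let $k,t$ be positive integers with $4kt^2\le N$. Let $f$ map $[N]$ to $O(\log N)$-bit integers, called \emph{labels}. Suppose that $f$ has in-degree at most $k$ and can be evaluated in $\Ot(1)$ time. In $\Ot(N)$ time and $\Ot(N/t)$ space we can build a data structure that, given a label $y$ and access to $f$, outputs a subset of $f^{-1}(y)$ in $\Ot(kt^2)$ time. With probability at least $1-N^{-\gamma}$, for any desired constant $\gamma$, the output is all of $f^{-1}(y)$ for every $y$.
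\end{lemma}

\begin{proof}
Put $m=\lfloor N/(4kt)\rfloor$, so that $m\ge t$ and $m\ge N/(8kt)$.

\emph{One table.} Independently draw pairwise independent maps $h_1,\dots,h_t$ from labels to $[N]$. The \emph{chain} with start $u\in[m]$ is given by
\[
y_0=u,\qquad x_i=h_i(y_{i-1}),\qquad y_i=f(x_i)\qquad(i=1,\dots,t).
\]
Its \emph{points} are $x_1,\dots,x_t$ and its \emph{end} is $y_t$. Store the $h_i$ and a sorted list of the ends, keeping one start for each end. This takes $\Ot(mt)$ time and $\Ot(m)$ space.

To search for $y$, try each $j=1,\dots,t$. Set $y_j=y$ and follow the recurrence to $y_t$. If $y_t$ is a stored end, recompute the chain from the stored start and output its points that have label $y$. The whole search takes $\Ot(t^2)$ time.

\emph{A table finds a fixed $x\in[N]$ with probability at least $1/(32k)$.} Consider one chain, with labels $y_1,\dots,y_t$, and let $Z_i=\{x\}\cup f^{-1}(y_i)$. Say that this chain \emph{owns} $x$ if $x$ is one of its points and, for every $i$, no other chain has its $i$th point in $Z_i$. At most one chain owns $x$. An owner shares its end with no other chain, so its start is stored, and the search for $f(x)$ outputs $x$.

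The points of the chain are independent and uniform, because each uses a fresh $h_i$. Hence they include $x$ with probability $1-(1-1/N)^t\ge t/(2N)$.

Now condition on all points of the chain. This fixes the single value $h_i(y_{i-1})$ of each $h_i$. The $h_i$ remain independent of one another, and $h_i(y')$ remains uniform for every $y'\ne y_{i-1}$. Suppose that another chain has avoided $Z_1,\dots,Z_{i-1}$. Its current label is determined by $h_1,\dots,h_{i-1}$ and differs from $y_{i-1}$ (for $i=1$, because the starts differ). So its $i$th point is uniform and lies in $Z_i$ with probability at most $(k+1)/N$. By a union bound over the other chains and their first hits, all of them avoid their sets $Z_i$ with probability at least $1-mt(k+1)/N\ge 1/2$.

Summing over the $m$ possible owners, $x$ is found with probability at least
\[
m\cdot\frac{t}{2N}\cdot\frac12\ \ge\ \frac1{32k}.
\]

\emph{Many tables.} Build $\lceil 32(\gamma+1)k\ln N\rceil$ independent tables, search all of them, and remove duplicates from the output. Each $x$ is missed with probability at most $N^{-\gamma-1}$, and we take a union bound over $x$. The construction time is $\Ot(kmt)=\Ot(N)$, the space is $\Ot(km)=\Ot(N/t)$, and the search time is $\Ot(kt^2)$.
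\end{proof}

\section{Preprocessed 3SUM for Unknown $C$}\label{sec:main}

We now prove Theorem~\ref{thm:main}. Let $k$ and $t$ be positive integers, to be fixed at the end. Put $N=n^2$ and identify $A\times B$ with $[N]$ through the positions of $a$ and $b$ in the arrays $A$ and $B$.

\subsection{Leaders and Strays}

Draw $p$ uniformly from the first $M=\lceil 2n^2\log(3U)/k\rceil$ primes, so that $p=\Ot(n^2/k)$.

\begin{definition}\label{def:tame}
The class of $r$ is \emph{tame} if there is an integer $s$ such that at most $k$ pairs in the class have a sum different from $s$. For each tame class we fix one such integer, its \emph{leader} $s_r$. The pairs of a tame class whose sum is not $s_r$ are its \emph{strays}.
\end{definition}

\begin{claim}\label{claim:tame}
For every $c$ with $|c|\le U$, the class of $c$ is tame with probability at least $1/2$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:prime}, $c$ has at most $k/2$ false positives in expectation. By Markov's inequality it has at most $k$ with probability at least $1/2$. In that case $s=c$ satisfies the definition.
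\end{proof}

The leader that we fixed need not be $c$. The query algorithm will work either way.

\subsection{The Data Structure}

We build $O(\log n)$ independent copies of the following structure.

\begin{mdframed}
\begin{description}
\item[Preprocessing:] Draw $p$. Store an array that gives, for each $r\in[p]$, the leader $s_r$ or a note that the class is not tame. For a pair $x=(a,b)$, viewed as an element of $[N]$, let
\[
f(x)=\begin{cases}(a+b)\bmod p&\text{if $x$ is a stray,}\\ p+x&\text{otherwise.}\end{cases}
\]
Build the structure of Lemma~\ref{lem:rainbow} for $f$.
\end{description}
\end{mdframed}

The lemma applies. We can evaluate $f$ with one lookup in the array of leaders. For $r\in[p]$, the set $f^{-1}(r)$ consists of the strays of class $r$, and every other label has at most one preimage. Thus $f$ has in-degree at most $k$, whichever prime was drawn. (Giving unwanted pairs labels of their own is a device from \cite{KKMV26}.)

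\begin{mdframed}
\begin{description}
\item[Query:] In every copy, compute the array $H$ of Lemma~\ref{lem:fft}. For each $c\in C'$, choose a copy in which the class of $c$ is tame, and let $r=c\bmod p$. List $f^{-1}(r)$, and let $L$ be the set of listed pairs that lie in $A'\times B'$. Return
\[
\begin{cases}H[r]-|L|&\text{if }c=s_r,\\ |\{(a,b)\in L: a+b=c\}|&\text{if }c\ne s_r.\end{cases}
\]
If there is no such copy, return $0$.
\end{description}
\end{mdframed}

\begin{claim}\label{claim:correct}
With high probability, the returned value is the number of pairs in $A'\times B'$ with sum $c$, for all $A'$, $B'$ and $c$ simultaneously.
\end{claim}
\begin{proof}
By Claim~\ref{claim:tame} and a union bound over the $n^{O(1)}$ possible targets, with high probability every target has a tame class in some copy. By Lemma~\ref{lem:rainbow}, with high probability all lists in all copies are complete. Assume both events; neither depends on the query.

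Of the $H[r]$ pairs of $A'\times B'$ in class $r$, those in $L$ have a sum other than $s_r$, and the remaining $H[r]-|L|$ have sum $s_r$. Every pair with sum $c$ is in class $r$, so both cases of the answer are correct.
\end{proof}

\subsection{Putting it All Together}

Set
\[
k=\lceil n^{1/2-\eps/3}\rceil,\qquad t=\lceil n^{2\eps/3}\rceil.
\]
Since $\eps\le 1/2$, we have $t\le k$ and $4kt^2\le 32n^{1/2+\eps}\le N$, as Lemma~\ref{lem:rainbow} requires.

\emph{Preprocessing time.} A class is tame exactly when its most frequent sum accounts for all but at most $k$ of its pairs; an empty class is tame with any leader. Enumerate the $n^2$ sums in increasing order, using a heap with one entry per element of $A$. For each residue, keep the size of its class and its most frequent sum, with multiplicity. This finds the leaders in $\Ot(n^2)$ time and $O(n+p)$ space. The rainbow tables take another $\Ot(n^2)$ time.

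\emph{Space.} The sets $A,B$, the leaders, the arrays $H$ and the rainbow tables occupy
\[
\Ot(n+n^2/k+n^2/t)=\Ot(n^{2-2\eps/3}).
\]

\emph{Query time.} Sorting $A'$ and $B'$ for membership tests and computing the arrays $H$ takes $\Ot(n+n^2/k)$ time. Each target costs one search. The total is
\[
\Ot(n^2/k+nkt^2)=\Ot(n^{1.5+\eps/3}+n^{1.5+\eps})=\Ot(n^{1.5+\eps}).
\]
Together with Claim~\ref{claim:correct}, this proves Theorem~\ref{thm:main}. \qed

\section{Discussion and Future Work}

\paragraph{Can the same proof give less space?}
We needed $t\le k$ only to pay for the array of leaders. A query has enough time to rebuild that array, provided that it is defined by a sample with a short description. Recomputing a table from a sample is an idea of Golovnev, Guo, Peters and Stephens-Davidowitz \cite{GGPS23}, and \cite{CKK26} use it for heavy sums. Applied to leaders, it recovers the bound of \cite{CKK26}. As in that paper, space now refers to what is kept between queries.

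\begin{theorem}[\cite{CKK26}]\label{thm:better}
Theorem~\ref{thm:main} also holds with a stored data structure of size $\Ot(n^{2-\eps})$.
\end{theorem}
\begin{proof}
Take $k=\lceil n^{1/2-\eps}\rceil$ and $t=\lceil n^{\eps}\rceil$; again $4kt^2\le N$. Let $q=\lceil 2N/k\rceil$. Draw $d=O(\log n)$ independent maps $g:[q]\to A\times B$, each pairwise independent, and let $S$ be the union of their images. Independently of $S$, draw the prime of each copy from the first $\lceil 2dq\log(3U)\rceil$ primes. We still have $p=\Ot(n^2/k)$.

Now call a class tame if all its pairs in $S$ have the same sum, and let that sum be the leader. If class $r$ has no pair in $S$, let its leader be $r$. Strays and $f$ are defined as before. Section~\ref{sec:main} used two properties of tame classes, which we check again.

First, fix $S$ and a target $c$. By Lemma~\ref{lem:prime}, with probability at least $1/2$ no pair in $S$ is a false positive of $c$, and then the class of $c$ is tame.

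Second, with high probability every tame class has at most $k$ strays. Fix the primes, and let $E$ be a set of more than $k$ pairs. For one map $g$, the number of $i$ with $g(i)\in E$ has mean $\mu\ge2$ and variance at most $\mu$. By Chebyshev's inequality it is zero with probability at most $1/2$, so $S$ misses $E$ with probability at most $2^{-d}$. Each copy has at most $p+n^2$ distinct sets of the form ``the pairs in class $r$ whose sum is not $s$.'' With high probability, $S$ meets each of them that has more than $k$ pairs. The strays of a tame class form such a set and avoid $S$, so there are at most $k$ of them.

We store only $A$, $B$, the maps $g$, the primes and the rainbow tables, in $\Ot(n+n^2/t)=\Ot(n^{2-\eps})$ space. Both phases begin by computing the leaders from $S$ in $\Ot(n^2/k)$ time and then proceed as before. The query time is $\Ot(n^2/k+nkt^2)=\Ot(n^{1.5+\eps})$.
\end{proof}

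\paragraph{What remains open?}
The factor $t^2$ in Lemma~\ref{lem:rainbow} comes from trying $t$ positions and walking up to $t$ steps from each. With search time $\Ot(kt)$, the proof above would give space $\Ot(n^{2-2\eps})$, the tradeoff suggested in \cite{KKMV26}; a similar observation appears in \cite{CKK26}. Lemma~\ref{lem:rainbow} treats $f$ as a black box, and it would be interesting to know whether the additive structure of $f$ allows such a speedup.

\end{document}
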